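\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A metric space without non-trivial separable retracts]{A short construction of a complete metric space without non-trivial separable retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of H\'ajek and Quilis: there is a complete metric space of cardinality continuum whose only separable Lipschitz retracts are the singletons. Our space consists of the sequences in the simplex of $\ell_1(\mathfrak c)$ whose consecutive terms satisfy one closed condition. It is connected and its separable subsets are totally disconnected, so even continuous retractions are ruled out. Complete metric spaces with these two properties were first obtained by Banakh, Vovk and W\'ojcik through a longer construction.
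\end{abstract}

\maketitle

\section{Introduction}

A map $F\colon M\to N$ between metric spaces is \emph{Lipschitz} when the ratios $d(F(x),F(y))/d(x,y)$, for $x\neq y$, are bounded. A \emph{retraction} of $M$ onto a subset $S$ is a continuous map $R\colon M\to S$ which fixes each point of $S$. We call $S$ a \emph{retract} of $M$ if such a map exists, and a \emph{Lipschitz retract} if the map can be chosen Lipschitz. Constant maps show that singletons are always Lipschitz retracts.

P. H\'ajek and A. Quilis proved in \cite{HQ22} that a complete metric space of cardinality continuum may have no other separable Lipschitz retracts. The purpose of this note is to give a short proof of their theorem, in the following stronger form.

\begin{thmx}\label{main}
There is a complete metric space $M$ of cardinality continuum such that every continuous map $F\colon M\to M$ with separable range is constant. In particular, no closed separable subset of $M$ other than a singleton is a Lipschitz retract of $M$.
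\end{thmx}

The motivation comes from Banach space theory, where the role of retracts is played by complemented subspaces. For instance, J. Lindenstrauss showed in \cite{Lin67} that $\ell_\infty$ has no infinite-dimensional separable complemented subspace. The metric example of \cite{HQ22}, which builds on \cite[Theorem 3.7]{HQ21}, is obtained by attaching Cantor sets of positive measure to pairs of points in $\omega_1$ stages. Retractions are then excluded by a diagonal argument on the gaps of these sets and a descent through the stages.

We follow a topological route. A connected space is called \emph{nonseparably connected} if all its nonempty connected separable subsets are singletons. Since continuous images of connected spaces are connected, such a space has no non-trivial separable retracts. Non-complete metric examples were given by R. Pol \cite{Pol75}, by P. Simon \cite{Sim01}, and by M. Morayne and M. R. W\'ojcik \cite{MW08}. Complete examples are due to T. Banakh, M. Vovk and M. R. W\'ojcik \cite{BVW09a,BVW09b,BVW11}, whose work is the closest to ours. They associate with a metric space its \emph{cobweb}, obtained by removing suitable arcs from a complete graph with the path metric. They iterate this operation and pass to the inverse limit, using monotone quotient maps to keep track of connectedness. Starting from $[0,1]$, this gives a space of cardinality continuum. Hence Theorem \ref{main} can also be deduced from their results, a connection which is not made in \cite{HQ22}.

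Our contribution is therefore the example and its proof, and not the statement. We owe to Banakh, Vovk and W\'ojcik the plan of building a connected space of sequences in which every coordinate takes only countably many values on each separable subset. Indexing by all convergent sequences, a device close to the one we use, also appears in \cite[Section 4]{BVW11}, where it serves to treat sequential spaces. The simplification is that the tower of cobwebs is replaced by one convex set and one closed condition on consecutive terms. No metric has to be built by gluing, and no theory of quotient maps or inverse limits is needed: connectedness follows directly from the fact that the terms of a convergent sequence admit a common continuation. In form, our space is an inverse limit with a set-valued bonding map, a notion studied for compact spaces by W. T. Ingram and W. S. Mahavier in \cite{IM06}. None of the results quoted above is used in the proof.

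The note is organized as follows. In section 2 we introduce the sequences which will be the points of the space, called \emph{chains}. In section 3 we define the \emph{chain space}, show that it is complete and nonseparably connected, and deduce Theorem \ref{main}.

\section{Construction of the points: Chains in a simplex}

Throughout, $\mathbb N=\{1,2,\dots\}$, and finite sets count as countable. Fix a set $\Gamma$ of cardinality continuum $\mathfrak c$, and consider the simplex
$$
P=\Big\{u\in\ell_1(\Gamma)\colon u\geq 0,\ \sum_{\gamma\in\Gamma}u(\gamma)=1\Big\}
$$
with the metric given by the norm. It is a closed convex set of diameter $2$, and it contains the unit vectors $e_\gamma$.

Every $u\in P$ has countable support and $\mathfrak c^{\aleph_0}=\mathfrak c$, so $P$ has $\mathfrak c$ points and $\mathfrak c$ countable subsets. We may thus fix a list
$$
(C_\gamma)_{\gamma\in\Gamma}\quad\text{of all nonempty countable compact subsets of }P.
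$$

\begin{definition}
A \emph{chain} is a sequence $(x_1,x_2,\dots)$ in $P$, either finite (possibly empty) or infinite, in which any two consecutive terms satisfy
\begin{equation}\label{rule}
x_n\in C_\gamma\quad\text{or}\quad x_{n+1}(\gamma)=0,\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
\end{definition}

In words, each index in the support of a term names a countable set which contains the preceding term. We denote concatenation by commas, and for a finite chain $s$ we write
$$
N(s)=\{u\in P\colon (s,u)\text{ is a chain}\}
$$
for the set of its possible next terms.

\begin{lemma}\label{chains}
Let $s$ be a finite chain.
\begin{enumerate}[label=(\arabic*)]
\item The set $N(s)$ is convex and nonempty. Consequently, every finite chain extends to an infinite chain.
\item If $C\subset N(s)$ is nonempty, countable and compact, then there is an infinite chain $t$ such that $(s,u,t)$ is a chain for all $u\in C$.
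\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s$ is empty, then $N(s)=P$. Otherwise, let $w$ be the last term of $s$. Then $N(s)$ consists of those $u\in P$ which vanish on $\{\gamma\colon w\notin C_\gamma\}$. Hence $N(s)$ is convex, and it contains $e_\gamma$ when $C_\gamma=\{w\}$.

(2) Choose $\gamma$ with $C=C_\gamma$, and use (1) to extend the one-term chain $(e_\gamma)$ to an infinite chain $t$. For $u\in C$, the only consecutive terms of $(s,u,t)$ left to check are $u$ and $e_\gamma$. They satisfy \eqref{rule}, because $u\in C_\gamma$ and $e_\gamma$ vanishes at all other indices.
\end{proof}

\section{Construction of the chain space}

\subsection{Definition and completeness}

We equip $P^{\mathbb N}$ with the usual product metric
$$
d(x,y)=\sum_{n=1}^\infty 2^{-n}\|x_n-y_n\|_1,
$$
which is complete because $P$ is complete. The \emph{chain space} is the subspace $M\subset P^{\mathbb N}$ formed by all infinite chains.

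\begin{proposition}\label{complete}
The chain space is complete and has cardinality $\mathfrak c$.
\end{proposition}

\begin{proof}
For fixed $n$ and $\gamma$, the set $\{x\colon x_n\in C_\gamma\}\cup\{x\colon x_{n+1}(\gamma)=0\}$ is closed in $P^{\mathbb N}$. The intersection of all these sets is $M$, which is therefore complete. By Lemma \ref{chains}(1), each point of $P$ is the first term of an infinite chain, so $\mathfrak c\leq|M|\leq\mathfrak c^{\aleph_0}=\mathfrak c$.
\end{proof}

\subsection{First property: separable subsets are totally disconnected}

Here we use that the sets $C_\gamma$ are countable.

\begin{proposition}\label{separable}
Every nonempty connected separable subset $S$ of $M$ is a singleton.
\end{proposition}

\begin{proof}
Let $D$ be a countable dense subset of $S$, and fix $n\in\mathbb N$. The set
$$
\Gamma_0=\{\gamma\in\Gamma\colon x_{n+1}(\gamma)\neq 0\text{ for some }x\in D\}
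$$
is countable. For $\gamma\notin\Gamma_0$, the continuous function $x\mapsto x_{n+1}(\gamma)$ vanishes on $D$, and hence on $S$. Given $x\in S$, the vector $x_{n+1}$ has norm one, so $x_{n+1}(\gamma)\neq0$ for some $\gamma\in\Gamma_0$. Then $x_n\in C_\gamma$ by \eqref{rule}. This shows that
$$
S_n=\{x_n\colon x\in S\}\subset\bigcup_{\gamma\in\Gamma_0}C_\gamma,
$$
so $S_n$ is countable. It is also connected, being a continuous image of $S$. The distances from a fixed point of $S_n$ to the points of $S_n$ thus form a countable interval of $\mathbb R$, which must be $\{0\}$. Hence $S_n$ is a singleton for every $n$, and so is $S$.
\end{proof}

\begin{remark}
If $D$ is only assumed to have cardinality less than $\mathfrak c$, then $|S_n|\leq |D|\cdot\aleph_0<\mathfrak c$, and the proof ends in the same way. So ``separable'' may be replaced by ``of density character less than $\mathfrak c$'', both here and in Theorem \ref{main}. The spaces of \cite{BVW11} share this feature.
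\end{remark}

\subsection{Second property: the whole space is connected}

Here we use that every convergent sequence in $P$, together with its limit, is one of the sets $C_\gamma$. For a finite chain $s$, let $M_s$ denote the set of infinite chains which begin with $s$. It is nonempty by Lemma \ref{chains}(1).

\begin{proposition}\label{connected}
The chain space is connected.
\end{proposition}

\begin{proof}
Suppose that $f\colon M\to\{0,1\}$ is continuous and not constant. Call a finite chain $s$ \emph{mixed} if $f$ takes both values on $M_s$. The empty chain is mixed. We claim that for every mixed chain $s$ there is $u\in N(s)$ such that $(s,u)$ is mixed.

If not, then for each $u\in N(s)$ the function $f$ takes a single value $g(u)$ on $M_{(s,u)}$. Let $u_k\to u$ in $N(s)$. Lemma \ref{chains}(2), applied to $C=\{u,u_1,u_2,\dots\}$, gives an infinite chain $t$ such that $(s,u,t)$ and all the sequences $(s,u_k,t)$ belong to $M$. Since $(s,u_k,t)\to(s,u,t)$, we obtain
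$$
g(u_k)=f(s,u_k,t)\longrightarrow f(s,u,t)=g(u).
$$
Thus $g\colon N(s)\to\{0,1\}$ is continuous, and it is constant because $N(s)$ is convex. But then $f$ is constant on $M_s=\bigcup_{u\in N(s)}M_{(s,u)}$, although $s$ is mixed. This proves the claim.

Applying the claim repeatedly, starting from the empty chain, we obtain an infinite chain $x\in M$ such that $(x_1,\dots,x_n)$ is mixed for every $n$. All points of $M_{(x_1,\dots,x_n)}$ lie within distance $2^{1-n}$ of $x$. Hence $f$ takes both values in every neighborhood of $x$, which contradicts its continuity.
\end{proof}

\subsection{Proving the main theorem}

It remains to combine the two properties.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{complete}, the chain space $M$ is complete and has cardinality continuum. Let $F\colon M\to M$ be continuous with separable range. The set $F(M)$ is connected by Proposition \ref{connected}, so it is a singleton by Proposition \ref{separable}. In particular, if $R$ is a Lipschitz retraction of $M$ onto a separable subset $S$, then $S=R(M)$ is a singleton.
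\end{proof}

\begin{thebibliography}{BVW09b}

\bibitem[BVW09a]{BVW09a}
T. Banakh, M. Vovk and M. R. W\'ojcik, \emph{Connected, not separably connected complete metric spaces}, arXiv:0903.4768 (2009).

\bibitem[BVW09b]{BVW09b}
T. Banakh, M. Vovk and M. R. W\'ojcik, \emph{Nonseparably connected complete metric spaces}, arXiv:0903.4781 (2009).

\bibitem[BVW11]{BVW11}
T. Banakh, M. Vovk and M. R. W\'ojcik, \emph{Connected economically metrizable spaces}, Fund. Math. \textbf{212} (2011), 145--173. Section numbers refer to arXiv:0901.0236.

\bibitem[HQ21]{HQ21}
P. H\'ajek and A. Quilis, \emph{Lipschitz retractions and complementation properties of Banach spaces}, arXiv:2106.13554 (2021).

\bibitem[HQ22]{HQ22}
P. H\'ajek and A. Quilis, \emph{A complete metric space without non-trivial separable Lipschitz retracts}, arXiv:2206.10279 (2022).

\bibitem[IM06]{IM06}
W. T. Ingram and W. S. Mahavier, \emph{Inverse limits of upper semi-continuous set valued functions}, Houston J. Math. \textbf{32} (2006), 119--130.

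\bibitem[Lin67]{Lin67}
J. Lindenstrauss, \emph{On complemented subspaces of $m$}, Israel J. Math. \textbf{5} (1967), 153--156.

\bibitem[MW08]{MW08}
M. Morayne and M. R. W\'ojcik, \emph{A nonseparably connected metric space as a dense connected graph}, arXiv:0811.2808 (2008).

\bibitem[Pol75]{Pol75}
R. Pol, \emph{Two examples of non-separable metrizable spaces}, Colloq. Math. \textbf{33} (1975), 209--211.

\bibitem[Sim01]{Sim01}
P. Simon, \emph{A connected, not separably connected metric space}, Rend. Istit. Mat. Univ. Trieste \textbf{32} (2001), Suppl. 2, 127--133.

\end{thebibliography}

\end{document}
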